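\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\Lv}{\mathbf L^J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bpi}{\boldsymbol\pi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

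\title[Jordan decomposition for parabolic quantum affine algebras]{A Jordan decomposition for representations of parabolic quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U_q^J$ be a proper parabolic subalgebra of a quantum affine algebra $\U_q$. Bostanci and Kus classified its finite-dimensional irreducible representations in untwisted types other than $G_2$, assuming that a certain root $\gamma_0$ is repetition-free, and conjectured that both restrictions can be dropped. We prove their conjecture. The classification is deduced from a structure theorem for all finite-dimensional representations, which holds in every affine type, over every field, and for every $q$ that is not a root of unity. Each such representation arises through the comultiplication from a unique pair of commuting representations: a type 1 representation of $\U_q$ and a nilpotent representation of $\U_q^J$. The category is therefore a Deligne tensor product. In particular, the irreducible weight modules are exactly the tensor products of an irreducible type 1 module for $\U_q$ with an irreducible weight module for the Levi quotient. This gives their dimensions and $q$-characters in terms of those for $\U_q$.
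\end{abstract}

\maketitle

\section{Introduction}

The finite-dimensional irreducible representations of a quantum affine algebra $\U_q$ are parametrized by Drinfeld polynomials, by the work of Chari and Pressley \cite{CP91,CP95,CP98}. They are already determined by the action of the Borel subalgebra. Indeed, Benkart and Terwilliger \cite{BT} for $\widehat{\mathfrak{sl}}_2$, and Bowman \cite{Bo} for all affine types, proved that the finite-dimensional irreducible modules of the Borel subalgebra are the restrictions of irreducible $\U_q$-modules, twisted by characters; see also \cite{CG}.

Between the Borel subalgebra and $\U_q$ lie the parabolic subalgebras $\U_q^J$, indexed by the proper subsets $J$ of the set of nodes. In untwisted types their classical counterparts are equivariant map algebras \cite{BK,CKO}, whose finite-dimensional irreducible modules are tensor products of evaluation modules and characters \cite{NSS}. The quantum algebras were investigated by Bostanci and Kus \cite{BK}, who constructed Drinfeld-type generators for them. Their main theorem \cite[Theorem 4]{BK} parametrizes the finite-dimensional irreducible modules by Drinfeld polynomials and a weight which bounds the degrees. It has two hypotheses: the underlying simple Lie algebra is not of type $G_2$, and a root $\gamma_0$ attached to $J$ is repetition-free. The second one excludes, for instance, $J=\{0\}$ in types $D$ and $E$. Both come from an identity for quantum root vectors, which is conjectured in \cite[Section 8.2]{BK} to hold in general. Irreducible modules for quantum current algebras of type $A$ have also been classified by Kodera and Wada \cite{KW} and, in the polynomial case for $\mathfrak{gl}_n[t]$, by Fu \cite{Fu}.

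The aim of this paper is to remove these hypotheses and to describe all finite-dimensional modules, irreducible or not. There are two evident sources of them. One is the category $\cF$ of finite-dimensional type 1 modules for $\U_q$. The other is the category $\cN^J$ of finite-dimensional $\U_q^J$-modules on which all long enough monomials in the Chevalley generators $E_i$ vanish. Our main result, Theorem~\ref{main}, says that the tensor product induces an equivalence
$$\cF\boxtimes\cN^J\ \xrightarrow{\ \sim\ }\ \{\text{finite-dimensional $\U_q^J$-modules}\}.$$
Here the affine type may be twisted or untwisted, $J$ and the ground field are arbitrary, and $q$ is not a root of unity. For a current algebra the corresponding statement follows from the Chinese remainder theorem, which separates the point $t=0$ from the other points of the support. To our knowledge the quantum statement is new even for the Borel subalgebra of quantum affine $\mathfrak{sl}_2$.

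It follows that $V\otimes L$ is irreducible whenever $V\in\cF$ is irreducible and $L$ is a finite-dimensional irreducible weight module for the Levi quotient of $\U_q^J$, and that every finite-dimensional irreducible weight module occurs exactly once in this way (Theorem~\ref{simple}). In terms of Drinfeld polynomials this is the classification of \cite{BK} with no restriction (Theorem~\ref{drinfeld}). It also explains the degree bounds: the amounts by which the degrees fall short of their bounds are the coordinates of the highest weight of $L$. The conjectured identity is not needed for any of this. We prove it separately in Proposition~\ref{ss:identity}, where it is derived from Chari's computation of the $\ell$-weights of extremal vectors \cite{C02}; compare \cite[Section 6]{FWW}.

The proof of Theorem~\ref{main} uses only the Drinfeld--Jimbo presentation. We decompose a module into Jordan strings for one generator $E_i$, and use the Serre relations to control how the other generators move the centres of these strings. This recovers Bowman's theorem over any field. The main new step is a vanishing theorem for extensions (Proposition~\ref{ss:vanishing}); its reduction to rank one is in the spirit of Demazure's proof of Bott's theorem \cite{De}. We do not treat roots of unity, nor infinite-dimensional modules such as those of \cite{HJ}.

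\textit{Organization of the paper:} Section~\ref{sec2} introduces the algebras and categories. Section~\ref{sec3} characterizes $\cF$ among modules for the Borel subalgebra, and Section~\ref{sec4} proves the vanishing theorem. The equivalence and the description of the irreducible modules are obtained in Section~\ref{sec5}. Section~\ref{sec6} translates the result into Drinfeld polynomials and proves the identity conjectured in \cite{BK}.

\section{Preliminaries}\label{sec2}

\subsection{} Let $\K$ be a field and let $q\in\K^\times$ not be a root of unity. We write $\Z_+$ for the non-negative integers. Fix an indecomposable affine Cartan matrix $(a_{ij})_{i,j\in I}$ and coprime positive integers $\epsilon_i$ such that $(\alpha_i,\alpha_j)=\epsilon_ia_{ij}$ is a symmetric form on the root lattice $Q=\bigoplus_i\Z\alpha_i$. Its radical is spanned by an element $\delta=\sum_im_i\alpha_i$ with all $m_i>0$. Put $q_i=q^{\epsilon_i}$.

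The algebra $\U_q$ has generators $E_i,F_i,K_i^{\pm1}$ $(i\in I)$. The $K_i$ commute, and
$$K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.$$
It is a Hopf algebra with $\Delta(K_i)=K_i\otimes K_i$ and
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.$$
The adjoint action is given by $\ad(K_i)y=K_iyK_i^{-1}$ and
$$\ad(E_i)y=E_iy-K_iyK_i^{-1}E_i,\qquad \ad(F_i)y=(F_iy-yF_i)K_i.$$
The remaining defining relations are the quantum Serre relations, which we use in the form \cite[4.18]{Ja}
\begin{equation}\label{serre}
\ad(E_i)^{1-a_{ij}}(E_j)=0,\qquad \ad(F_i)^{1-a_{ij}}(F_jK_j)=0\qquad(i\ne j).
\end{equation}
For $\beta=\sum_ir_i\alpha_i$ put $K_\beta=\prod_iK_i^{r_i}$. The element $K_\delta$ is central.

Fix $J\subsetneq I$. The \emph{parabolic quantum affine algebra} $\U_q^J$ is the Hopf algebra with generators $E_i,K_i^{\pm1}$ $(i\in I)$ and $F_j$ $(j\in J)$, subject to those of the above relations which involve only these generators. By the triangular decomposition it is a subalgebra of $\U_q$; see \cite[Section 4.2]{BK}. As in \cite[Section 8]{BK}, the degree operator is omitted. The Borel subalgebra is $\B=\U_q^\emptyset$. The \emph{Levi quotient} $\Lv$ is the quotient of $\U_q^J$ by the ideal generated by the $E_i$ with $i\notin J$.

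A finite-dimensional module $X$ has duals $X^*$ and ${}^*X$, defined by the antipode and its inverse, and there are natural isomorphisms
\begin{equation}\label{adj}
\begin{gathered}
\Hom(X\otimes Y,Z)\cong\Hom(Y,{}^*X\otimes Z),\qquad \Hom(Y\otimes X,Z)\cong\Hom(Y,Z\otimes X^*),\\
\Hom(Y,X\otimes Z)\cong\Hom(X^*\otimes Y,Z).
\end{gathered}
\end{equation}

\subsection{}\label{ss:weights} A \emph{weight} is a homomorphism $\lambda$ from the group $\{K_\beta:\beta\in Q\}$ to $\K^\times$. Weights are written multiplicatively. A \emph{weight module} is a module which is the sum of its weight spaces $M_\lambda$. For $\beta\in Q$ define the weight $\bar\beta$ by $\bar\beta(K_i)=q^{(\alpha_i,\beta)}$, so that $E_iM_\lambda\subseteq M_{\lambda\bar\alpha_i}$. Note that $\bar\beta=1$ if and only if $\beta\in\Z\delta$. We denote by $\K_\lambda$ the one-dimensional $\B$-module of weight $\lambda$, and by $\K$ the trivial module. The module $M\otimes\K_\lambda$ is obtained from $M$ by keeping the $E_i$ and multiplying each $K_i$ by $\lambda(K_i)$.

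Let $\cF$ be the category of finite-dimensional weight modules for $\U_q$ on which every $K_i$ has eigenvalues in $q_i^{\Z}$. The element $K_\delta$ acts as the identity on $V\in\cF$. Indeed, each eigenspace of $K_\delta$ is a submodule, on which all $K_i$ have determinant $1$ by $\mathfrak{sl}_2$-theory, and the eigenvalue is a power of $q$.

The algebra $\Lv$ is the quantum group of the finite type matrix $(a_{jk})_{j,k\in J}$ with an enlarged torus. Its finite-dimensional simple weight modules are classified by their highest weights, which are the $\eta$ with $\eta(K_j)\in\pm q_j^{\Z_+}$ for $j\in J$, or equally by their lowest weights \cite[Chapter 5]{Ja}. The highest and lowest weight spaces are one-dimensional, so these modules have endomorphism ring $\K$. We regard $\Lv$-modules as $\U_q^J$-modules.

\subsection{}\label{ss:nil} Call a vector \emph{nilpotent} if it is killed by all sufficiently long monomials in the $E_i$ $(i\in I)$, and call a module nilpotent if all its vectors are. Let $\cN^J$ be the category of finite-dimensional nilpotent $\U_q^J$-modules; they need not be weight modules. A finite-dimensional module is nilpotent if and only if the $E_i$ vanish on all its $\B$-composition factors. Hence $\cN^J$ is closed under subquotients, extensions, tensor products and duals. It contains the finite-dimensional weight modules for $\Lv$, because $\beta\mapsto\bar\beta$ is injective on $\sum_{j\in J}\Z\alpha_j$.

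The nilpotent vectors of any $\U_q^J$-module $M$ form a submodule $\Gamma(M)$. This is because the commutator of $F_j$ with a monomial of length $r$ in the $E_i$ is a combination of monomials of length $r-1$, with Laurent polynomials in $K_j$ as coefficients.

\subsection{}\label{ss:deligne} We use the following concrete model of the Deligne tensor product.

\begin{defn} An object of $\cF\boxtimes\cN^J$ is a finite-dimensional vector space $X$ with commuting actions $\rho_1$ of $\U_q$ and $\rho_2$ of $\U_q^J$, such that $(X,\rho_1)\in\cF$ and $(X,\rho_2)\in\cN^J$. Morphisms are the linear maps commuting with both actions. We write $\Delta^*X$ for the $\U_q^J$-module on which $x$ acts by $\sum\rho_1(x_{(1)})\rho_2(x_{(2)})$.
\end{defn}

The functor $\Delta^*$ is exact and faithful, and it sends the external product $V\boxtimes N$ to $V\otimes N$. Every object $X$ is a quotient of an external product and a subobject of another. Indeed, if $R_1,R_2\subseteq\End_\K(X)$ are the images of $\rho_1,\rho_2$, then for large $k$ the $R_1\otimes R_2$-module $X$ is a quotient of $R_1^{\oplus k}\boxtimes R_2$ and embeds in $\Hom_\K(R_1,\K)^{\oplus k}\boxtimes\Hom_\K(R_2,\K)$.

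\section{Restriction to the Borel subalgebra}\label{sec3}

Let $\cW$ be the category of finite-dimensional weight modules for $\B$.

\subsection{}\label{ss:strings} Fix $i\in I$. Let $\U_i$ be the quantum $\mathfrak{sl}_2$ with generators $E_i,F_i,K_i^{\pm1}$, and let $\B_i$ be its subalgebra generated by $E_i,K_i^{\pm1}$. A finite-dimensional $\U_i$-module of type 1 is a direct sum of the simple modules $S(r)$ of dimension $r+1$ \cite[Chapter 2]{Ja}. For $c\in\K^\times$ let $\K_c$ be the one-dimensional $\B_i$-module on which $K_i$ acts by $c$. We call $S(r)\otimes\K_c$ a \emph{string of centre $c$}. It consists of a single Jordan block for $E_i$, and the eigenvalues of $K_i$ on it are $cq_i^{-r},cq_i^{-r+2},\dots,cq_i^r$.

By the graded Jordan normal form, a finite-dimensional $\B_i$-module with diagonalizable $K_i$ is a direct sum of strings. We call it \emph{pure of centre $c$} if it is a direct sum of strings of centre $c$.

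\begin{lem} Let $X,X'$ be pure of centres $c,c'$.
\begin{enumerate}
\item If $\Hom_{\B_i}(X,X')\ne0$, then $c'\in cq_i^{-\Z_+}$.
\item The module $S(r)\otimes X$ is pure of centre $c$.
\item If $c=c'=1$, then the actions on $X$ and $X'$ extend uniquely to $\U_i$, and every $\B_i$-linear map $X\to X'$ is $\U_i$-linear.
\item A finite-dimensional $\B_i$-module with diagonalizable $K_i$ is pure of centre $1$ if and only if the eigenvalues of $K_i$ lie in $q_i^\Z$ and, for every $r\in\Z_+$, the operator $E_i^r$ maps the $q_i^{-r}$-eigenspace bijectively onto the $q_i^r$-eigenspace.
\end{enumerate}
\end{lem}

\begin{proof}
A non-zero quotient of a string is obtained by deleting some number $k$ of basis vectors at the top, which multiplies the centre by $q_i^{-k}$. A non-zero submodule is obtained by deleting $k$ basis vectors at the bottom, which multiplies it by $q_i^k$. Applying both facts to the image of a map between strings gives (1). Part (2) follows from complete reducibility of $S(r)\otimes S(r')$.

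In (3), extensions exist by definition. For any choice of them, a $\B_i$-linear map is a highest weight vector of weight zero in the finite-dimensional $\U_i$-module $\Hom_\K(X,X')$, and is therefore invariant. Applying this to the identity map gives uniqueness. Finally, the condition in (4) holds for a direct sum if and only if it holds for each summand, and a string satisfies it exactly when its centre is $1$.
\end{proof}

\subsection{}\label{ss:serremap} The Serre relations enter through the next lemma.

\begin{lem} Let $M\in\cW$ and $j\ne i$, and let $s$ be a lowest weight vector of $S(-a_{ij})$. There is a $\B_i$-linear map
$$\varphi_{ij}:S(-a_{ij})\otimes M\longrightarrow M,\qquad \varphi_{ij}(s\otimes m)=E_jm,$$
whose image is contained in $\B_iE_jM$.
\end{lem}

\begin{proof}
By \eqref{serre} there is a $\B_i$-linear map from $S(-a_{ij})$ to $\B$, with the adjoint action, which sends $E_i^ts$ to $\ad(E_i)^t(E_j)$. The action map $\B\otimes M\to M$ is also $\B_i$-linear, since $\sum\ad(x_{(1)})(y)\,x_{(2)}=xy$. Take the composition. The claim about the image follows from the formula for $\ad(E_i)$.
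\end{proof}

\subsection{}\label{ss:F} We can now recognize the objects of $\cF$ from their restrictions. For simple modules the next proposition is contained in \cite{Bo}. The argument for the Serre relations is well known; see \cite[Appendix B]{KMPY}.

\begin{prop} Restriction identifies $\cF$ with the full subcategory of $\cW$ consisting of the modules which are pure of centre $1$ for every $i\in I$. This subcategory is closed under submodules, quotients and extensions in $\cW$.
\end{prop}

\begin{proof}
Objects of $\cF$ are pure of centre $1$ for all $i$, and restriction is fully faithful by Lemma~\ref{ss:strings}(3). Conversely, let $M\in\cW$ be pure of centre $1$ for all $i$, and let $F_i$ be the unique operator extending the action of $\B_i$ to $\U_i$. The operator $q_j^{a_{ji}}K_jF_iK_j^{-1}$ has the same property, so it equals $F_i$.

For $j\ne i$ the map $\varphi_{ij}$ is $\U_i$-linear by Lemma~\ref{ss:strings}(3). Since $F_i(s\otimes m)=s\otimes F_im$, we obtain $F_iE_j=E_jF_i$. These relations show that $F_jK_j\in\End_\K(M)$ is killed by $\ad(E_i)$ and is an eigenvector of $\ad(K_i)$ with eigenvalue $q_i^{-a_{ij}}$. As $\End_\K(M)$ is a finite-dimensional $\U_i$-module, $F_jK_j$ is killed by $\ad(F_i)^{1-a_{ij}}$. All defining relations of $\U_q$ now hold, so $M\in\cF$.

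Closure under extensions follows from Lemma~\ref{ss:strings}(4) and the five lemma. Let $X$ be a $\B$-submodule of $V\in\cF$. By Lemma~\ref{ss:strings}(1), each $\B_i$-string of $X$ has centre in $q_i^{\Z_+}$. The determinant of $K_i$ on a string of centre $c$ and dimension $d$ is $c^d$. Hence $\det(K_i|_X)=q_i^{d_i}$ with $d_i\ge0$, and $d_i=0$ only if $X$ is pure of centre $1$ for $i$. But
$$1=\det(K_\delta|_X)=q^{\sum_im_i\epsilon_id_i},$$
so all $d_i$ vanish. Thus $X\in\cF$, and its inclusion into $V$ is $\U_q$-linear. This proves closure under submodules and quotients.
\end{proof}

\begin{cor} Let $V\in\cF$. Every nilpotent $\B$-subquotient of $V$ is a $\U_q$-subquotient and is a direct sum of copies of $\K$.
\end{cor}

\begin{proof}
By the proposition, such a subquotient and its $\B$-composition factors belong to $\cF$. The $E_i$ vanish on the composition factors, so the $K_i$ act on them as the identity. Hence $1$ is the only weight, and all $E_i,F_i$ act by zero.
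\end{proof}

\subsection{}\label{ss:bowman} Over an algebraically closed field of characteristic zero, the following statement is Bowman's theorem \cite{Bo}.

\begin{prop} Every simple object of $\cW$ is isomorphic to $V\otimes\K_\lambda$ for some $V\in\cF$ and some weight $\lambda$.
\end{prop}

\begin{proof}
Let $M\in\cW$ be simple and fix $i$. As only finitely many centres occur, we can write $M=M'\oplus M''$ as a $\B_i$-module, where $M'\ne0$ is pure of some centre $c_i$ and no string of $M''$ has centre in $c_iq_i^{-\Z_+}$. By Lemma~\ref{ss:strings}(1), any $\B_i$-linear map from a pure module of centre $c_i$ to $M$ has image in $M'$.

Let $j\ne i$. Since $K_j$ commutes with $K_i$ and rescales $E_i$, the $\B_i$-module $K_jM'$ is pure of centre $c_i$. So is $S(-a_{ij})\otimes M'$. It follows that $K_jM'=M'$ and, by Lemma~\ref{ss:serremap}, that $E_jM'\subseteq M'$. Hence $M'=M$. Define $\lambda$ by $\lambda(K_i)=c_i$ for all $i$. Then $M\otimes\K_{\lambda^{-1}}$ lies in $\cF$ by Proposition~\ref{ss:F}.
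\end{proof}

\section{A vanishing theorem for extensions}\label{sec4}

In this section $\Ext^1$ is taken in the category of all weight modules for $\B$. Tensoring with an object of $\cW$ is exact, so \eqref{adj} holds for $\Ext^1$ as well.

\subsection{}\label{ss:ext} We begin with extensions of a character.

\begin{lem} Suppose that $V\in\cF$ has no non-zero $\U_q$-invariant vectors. Then $\Ext^1(\K_\lambda,V)=0$ for every weight $\lambda\ne1$.
\end{lem}

\begin{proof}
Let $0\to V\to M\to\K_\lambda\to0$ be exact and choose $m\in M_\lambda\setminus V$. Note that $E_kM\subseteq V$ for all $k$. If no $\lambda\bar\alpha_k$ is a weight of $V$, then $m$ is killed by all $E_k$ and the sequence splits.

Otherwise $\lambda(K_k)=q_k^{n_k}$ with $n_k\in\Z$ for all $k$, and $\lambda(K_\delta)=1$. Thus $\sum_km_k\epsilon_kn_k=0$. Since $\lambda\ne1$, there is an $i$ with $n_i=-r<0$. The map $E_i^r:V_\lambda\to V_{\lambda\bar\alpha_i^r}$ is bijective. After changing $m$ by an element of $V_\lambda$, we may therefore assume that $E_i^rm=0$. Then $\B_im$ is a quotient of the string $X=S(r-1)\otimes\K_{q_i^{-1}}$.

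For $j\ne i$ consider the composition
$$S(-a_{ij})\otimes X\longrightarrow S(-a_{ij})\otimes M\xrightarrow{\ \varphi_{ij}\ }M.$$
Its image lies in $\B_iE_jM\subseteq V$. Its source is pure of centre $q_i^{-1}$, whereas $V$ is pure of centre $1$. By Lemma~\ref{ss:strings}(1) the composition is zero. Hence $E_j\B_im=0$ for all $j\ne i$, so that $\B m=\B_im$ is nilpotent. By Corollary~\ref{ss:F}, the submodule $\B m\cap V$ consists of invariant vectors, and is therefore zero. Thus $E_km=0$ for all $k$, and the sequence splits.
\end{proof}

\subsection{}\label{ss:vanishing} For a weight module $Y$ put $H^1(Y)=\Ext^1(\K,Y)$. An extension $Y\oplus\K m$, with $m$ of weight $1$, is determined by the vectors $E_im\in Y_{\bar\alpha_i}$. The only conditions on these vectors are that the Serre elements kill $m$. The Serre elements have degrees $\beta_{ij}=(1-a_{ij})\alpha_i+\alpha_j$. Consequently $H^1(Y)$ is the middle cohomology of a complex
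\begin{equation}\label{complex}
Y_1\longrightarrow\bigoplus_iY_{\bar\alpha_i}\longrightarrow\bigoplus_{i\ne j}Y_{\bar\beta_{ij}}
\end{equation}
which is functorial in $Y$. In particular $H^1$ is half exact and commutes with direct sums and directed unions. We shall use that
\begin{equation}\label{nonzero}
\bar\alpha_i\ne1,\qquad\bar\beta_{ij}\ne1;
\end{equation}
the second inequality holds because $(\alpha_i,\beta_{ij})=\epsilon_i(2-a_{ij})>0$.

Let $\widehat\cF$ be the category of $\U_q$-modules which are sums of submodules in $\cF$. Let $\widehat\cN$ be the category of $\B$-modules which are sums of nilpotent submodules in $\cW$. Each is the category of comodules over a coalgebra of matrix coefficients, and so has enough injectives.

\begin{prop} If $\mathbf V\in\widehat\cF$ and $\mathbf N\in\widehat\cN$ are injective, then $\Ext^1(M,\mathbf V\otimes\mathbf N)=0$ for all $M\in\cW$.
\end{prop}

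\begin{proof}
We may assume that $M$ is simple, say $M=V\otimes\K_\lambda$ as in Proposition~\ref{ss:bowman}. By \eqref{adj},
$$\Ext^1(M,\mathbf V\otimes\mathbf N)\cong H^1\big(({}^*V\otimes\mathbf V)\otimes(\mathbf N\otimes\K_{\lambda^{-1}})\big),$$
and the two bracketed modules are again injective in $\widehat\cF$ and $\widehat\cN$. It therefore suffices to prove $H^1(\mathbf V\otimes\mathbf N)=0$ for all injective $\mathbf V$ and $\mathbf N$.

We first observe that $H^1(\mathbf V)=0$. A class in this group comes from an extension $0\to V'\to M'\to\K\to0$ with $V'\subseteq\mathbf V$ in $\cF$. By Proposition~\ref{ss:F} this is a sequence in $\cF$. So the inclusion $V'\to\mathbf V$ extends to $M'$, and the class is zero. The same argument gives $H^1(\mathbf N)=0$, since nilpotent modules are closed under extensions.

Let $\mathbf V^0\subseteq\mathbf V$ be the space of invariants and put $\overline{\mathbf V}=\mathbf V/\mathbf V^0$. The projection $\mathbf V\to\overline{\mathbf V}$ is bijective on each weight space of weight different from $1$. As $\bar\alpha_i\ne1$, a vector of weight $1$ with invariant image is itself invariant. Thus $\overline{\mathbf V}$ has no non-zero invariants. We claim that
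\begin{equation}\label{key}
H^1(\overline{\mathbf V}\otimes\K_\eta)=0\quad\text{for every weight }\eta.
\end{equation}
For $\eta\ne1$ this follows from Lemma~\ref{ss:ext}, applied to $\lambda=\eta^{-1}$ and the finite-dimensional submodules of $\overline{\mathbf V}$. For $\eta=1$, we see from \eqref{nonzero} that the projection is an isomorphism on the last two terms of \eqref{complex}. Hence $H^1(\overline{\mathbf V})$ is a quotient of $H^1(\mathbf V)=0$. This proves \eqref{key}.

Every finite-dimensional submodule of $\mathbf N$ has a filtration with quotients of the form $\K_\eta$. So \eqref{key} gives $H^1(\overline{\mathbf V}\otimes\mathbf N)=0$. On the other hand $\mathbf V^0\otimes\mathbf N$ is a direct sum of copies of $\mathbf N$, so $H^1(\mathbf V^0\otimes\mathbf N)=0$. Half exactness now yields $H^1(\mathbf V\otimes\mathbf N)=0$.
\end{proof}

\begin{cor} Every $M\in\cW$ embeds in $V\otimes N$ for some $V\in\cF$ and some nilpotent $N\in\cW$.
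\end{cor}

\begin{proof}
Since $M$ is finite-dimensional, it is enough to embed it in $\mathbf V\otimes\mathbf N$ with $\mathbf V$ and $\mathbf N$ injective. For simple $M$ this follows from Proposition~\ref{ss:bowman}. Otherwise let $M'$ be a non-zero proper submodule. By induction on the dimension, $M'$ embeds in some $\mathbf V_1\otimes\mathbf N_1$ and $M/M'$ embeds in some $\mathbf V_2\otimes\mathbf N_2$. The first embedding extends to a map on $M$ by the proposition. Thus $M$ embeds in the direct sum of the two modules, and hence in $(\mathbf V_1\oplus\mathbf V_2)\otimes(\mathbf N_1\oplus\mathbf N_2)$.
\end{proof}

\section{The Jordan decomposition}\label{sec5}

\subsection{} The main result of the paper is the following.

\begin{thm}\label{main}
The functor $\Delta^*$ is an equivalence from $\cF\boxtimes\cN^J$ to the category of all finite-dimensional $\U_q^J$-modules.

Explicitly, for every finite-dimensional representation $\rho$ of $\U_q^J$ there are unique commuting representations $\rho_1\in\cF$ and $\rho_2\in\cN^J$ on the same space such that
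$$\rho(x)=\sum\rho_1(x_{(1)})\rho_2(x_{(2)}),\qquad x\in\U_q^J.$$
Every $\U_q^J$-linear map between finite-dimensional modules intertwines both $\rho_1$ and $\rho_2$.
\end{thm}

The explicit statement follows from the equivalence; for uniqueness, apply fullness to the identity map. We prove fullness and essential surjectivity in the next two subsections.

\subsection{} Let $V,V'\in\cF$ and $N,N'\in\cN^J$, and let $f:V\otimes N\to V'\otimes N'$ be $\U_q^J$-linear. Under \eqref{adj} it corresponds to a $\U_q^J$-linear map
$$\tilde f:(V')^*\otimes V\longrightarrow N'\otimes N^*.$$
The source lies in $\cF$ and the target is nilpotent. By Corollary~\ref{ss:F}, $\tilde f$ factors through a $\U_q$-quotient which is a direct sum of copies of $\K$. So $\tilde f$ is a sum of compositions
$$(V')^*\otimes V\longrightarrow\K\longrightarrow N'\otimes N^*,$$
in which the first map is $\U_q$-linear and the second is $\U_q^J$-linear. Undoing the adjunction gives $f=\sum_kg_k\otimes h_k$ with $g_k\in\Hom_{\U_q}(V,V')$ and $h_k\in\Hom_{\U_q^J}(N,N')$. Thus $f$ is a morphism in $\cF\boxtimes\cN^J$.

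Now let $f:\Delta^*X\to\Delta^*X'$ be any $\U_q^J$-linear map. By Subsection~\ref{ss:deligne} we can choose an epimorphism $p:V\boxtimes N\to X$ and a monomorphism $\iota:X'\to V'\boxtimes N'$. We have just shown that $\iota fp$ commutes with both actions. Hence so does $f$, and $\Delta^*$ is full.

\subsection{} Call a module \emph{admissible} if it is isomorphic to some $\Delta^*X$. Since $\Delta^*$ is exact and full, kernels and cokernels of maps between admissible modules are admissible. In particular, so are direct summands. Let $(M,\rho)$ be a finite-dimensional $\U_q^J$-module. We prove in four steps that it is admissible.

\textit{Step 1: $J=\emptyset$ and $M$ is a weight module.} Apply Corollary~\ref{ss:vanishing} to $M$, and then to the cokernel of the resulting embedding. This exhibits $M$ as the kernel of a map $V\otimes N\to V'\otimes N'$.

\textit{Step 2: $J=\emptyset$ and all eigenvalues of the $K_i$ lie in $\K$.} Write $\rho(K_i)=s_iu_i$ with $s_i$ diagonalizable, $u_i$ unipotent and $s_iu_i=u_is_i$. The operator $\rho(E_j)$ maps the generalized $c$-eigenspace of $K_i$ to the generalized $cq_i^{a_{ij}}$-eigenspace. Hence $\rho'(E_i)=\rho(E_i)$ and $\rho'(K_i)=s_i$ define a weight module, and the $u_i$ are commuting automorphisms of it. By Step 1, $\rho'$ comes from a pair $(\rho_1',\rho_2')$, and by fullness the $u_i$ commute with $\rho_1'$ and $\rho_2'$. The required pair for $\rho$ is
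$$\rho_1=\rho_1',\qquad\rho_2(E_i)=\rho_2'(E_i),\qquad\rho_2(K_i)=u_i\rho_2'(K_i).$$

\textit{Step 3: $J=\emptyset$ and $M$ is arbitrary.} Choose a finite extension $\K'$ of $\K$ containing the eigenvalues of the $K_i$. By Step 2, $M\otimes\K'$ is admissible over $\K'$, and hence over $\K$ by restriction of scalars. The module $M$ is a direct summand of it.

\textit{Step 4: $J$ is arbitrary.} By Step 3 and Subsection~\ref{ss:deligne}, there is a surjective $\B$-linear map $V\otimes N\to M$ with $V\in\cF$ and $N\in\cN^\emptyset$. The adjoint map $N\to{}^*V\otimes M$ takes values in $N'=\Gamma({}^*V\otimes M)$, which belongs to $\cN^J$ by Subsection~\ref{ss:nil}. Therefore the $\U_q^J$-linear evaluation map $V\otimes{}^*V\otimes M\to M$ remains surjective on $V\otimes N'$. Applying the same argument to the kernel of $V\otimes N'\to M$, we exhibit $M$ as the cokernel of a map between admissible modules. This completes the proof of Theorem~\ref{main}. \qed

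\subsection{} We turn to the irreducible modules.

\begin{thm}\label{simple}
Let $V$ run through the isomorphism classes of simple objects of $\cF$, and let $L$ run through those of finite-dimensional simple weight modules for $\Lv$. Then the $\U_q^J$-modules $V\otimes L$ are simple and pairwise non-isomorphic, and every finite-dimensional simple weight module for $\U_q^J$ is isomorphic to one of them.
\end{thm}

\begin{proof}
Since $\End_{\Lv}(L)=\K$, the algebra $\U_q^J$ maps onto $\End_\K(L)$. Hence $V\boxtimes L$ is simple. It determines $V$ and $L$, since its restrictions to the two factors are direct sums of copies of them. The first two assertions now follow from Theorem~\ref{main}.

Let $(M,\rho)$ be a finite-dimensional simple weight module, with decomposition $(\rho_1,\rho_2)$. The operators $\rho_2(K_i)=\rho_1(K_i)^{-1}\rho(K_i)$ are products of commuting diagonalizable operators, so $(M,\rho_2)$ is a nilpotent weight module. Choose a simple submodule $L$ of it. Then $L$ contains a non-zero weight vector $\ell$ killed by all $E_i$, and is spanned by the vectors $F_{j_1}\cdots F_{j_k}\ell$ with $j_1,\dots,j_k\in J$. For $i\notin J$ the element $E_i$ commutes with these $F_j$, so it kills $L$. Thus $L$ is an $\Lv$-module.

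The space of $\rho_2$-linear maps $L\to M$ is a non-zero object of $\cF$ under $\rho_1$. Let $V$ be a simple submodule of it. Evaluation gives a non-zero map $V\otimes L\to M$ between simple modules, which is an isomorphism.
\end{proof}

In any module the sum of the weight spaces is a submodule. So over an algebraically closed field, Theorem~\ref{simple} lists all finite-dimensional simple modules. Combined with \cite{CP98}, it gives their classification in the twisted types as well.

\subsection{} Theorem~\ref{main} also determines the extension groups.

\begin{cor} Let $V,V'\in\cF$ and $N,N'\in\cN^J$. In the category of finite-dimensional $\U_q^J$-modules we have, for all $k\ge0$,
$$\Ext^k(V\otimes N,V'\otimes N')\cong\bigoplus_{a+b=k}\Ext^a_{\cF}(V,V')\otimes\Ext^b_{\cN^J}(N,N').$$
\end{cor}

\begin{proof}
The categories $\cF$ and $\cN^J$ are those of finite-dimensional comodules over two coalgebras, and $\cF\boxtimes\cN^J$ is the corresponding category for their tensor product. The Ext groups can be computed by injective resolutions in the categories of all comodules. The tensor product of injective resolutions of $V'$ and $N'$ is an injective resolution of $V'\boxtimes N'$, so the K\"unneth formula applies.
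\end{proof}

\section{Classification by Drinfeld polynomials}\label{sec6}

We now specialize to the setting of \cite{BK}. Thus $\K=\mathbb C(q)$, the affine type is untwisted, $I=\{0\}\sqcup\mathring I$ and $\delta=\alpha_0+\theta$, where $\theta$ is the highest root of the underlying simple Lie algebra $\mathring{\mathfrak g}$. In \cite{BK} a square root of $K_\delta$ is adjoined and required to act as the identity. Accordingly we work modulo $K_\delta-1$ throughout this section.

\subsection{}\label{ss:levi} Let $\chi^\pm_{i,r}$, $h_{i,s}$ and $\phi_i^+(u)$, for $i\in\mathring I$, be the Drinfeld generators \cite{B94}, normalized as in \cite{BK}. Define
$$\Lambda_i(u)=\sum_{r\ge0}\Lambda_{i,r}u^r=\exp\Big(-\sum_{s>0}\frac{h_{i,s}}{[s]_{q_i}}u^s\Big),\qquad\text{so that}\qquad\phi_i^+(u)=K_i\,\frac{\Lambda_i(q_i^{-1}u)}{\Lambda_i(q_iu)}.$$
The $\Lambda_{i,r}$ lie in the subalgebra generated by the $E_k$, $k\in I$; see \cite[Lemma 5.3]{BK}. A finite-dimensional module is an \emph{$\ell$-weight module} if all coefficients of the $\phi_i^+(u)$ have their eigenvalues in $\K$. Its \emph{$\ell$-weights} are the joint generalized eigenvalues of these series.

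Let $\mathcal D$ be the set of tuples $\bpi=(\pi_i)_{i\in\mathring I}$ of polynomials which split over $\K$ and have constant term $1$. We use the classification for $\U_q$ in the following form \cite{CP95,JM}. The simple $\ell$-weight modules in $\cF$ are the modules $V(\bpi)$, $\bpi\in\mathcal D$. The module $V(\bpi)$ has highest weight $\lambda=\sum_i\deg(\pi_i)\varpi_i$ with respect to $\mathring{\mathfrak g}$. Its highest weight space is a line on which $\Lambda_i(u)$ acts by $\pi_i(u)$. We write $\bar\lambda$ for the weight of this line in the sense of Subsection~\ref{ss:weights}.

Let $w_\circ$ be the longest element of the Weyl group of $J\cap\mathring I$. Following \cite[Section 3.3]{BK}, put
$$\gamma_j=-w_\circ(\alpha_j)=\alpha_{\bar j}\quad(j\in J\cap\mathring I),\qquad\gamma_0=w_\circ(\theta),\quad\bar0=0.$$
If $0\in J$, then some node of $\mathring I$ lies outside $J$, and so $\gamma_0$ is positive. Thus, for every $j\in J$, the root $\gamma_j$ is a positive root of $\mathring{\mathfrak g}$ and $w_\circ(\alpha_j)\equiv-\gamma_j$ modulo $\delta$.

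A module for $\U_q^J$ or $\Lv$ has \emph{type 1} if the $K_j$, $j\in J$, act diagonalizably with eigenvalues in $q_j^\Z$. It is equivalent to impose this on the $K_{\gamma_j}$, as in \cite{BK}, because $w_\circ$ belongs to the Weyl group of $J$. Let $\mathcal C_q$ be the category of finite-dimensional type 1 $\ell$-weight modules for $\U_q^J$.

\begin{lem} The finite-dimensional simple type 1 weight modules for $\Lv$ are parametrized by the weights $\nu$ with $\nu(K_\delta)=1$ and $\nu(K_{\gamma_j})\in q_j^{\Z_+}$ for all $j\in J$. In the corresponding module $L(\nu)$, the weight $\nu$ has multiplicity one, and every weight has the form $\nu\bar\beta^{-1}$ with $\beta\in\sum_{j\in J}\Z_+\gamma_j$.
\end{lem}

\begin{proof}
These modules are parametrized by their lowest weights $\nu^-$, subject to $\nu^-(K_\delta)=1$ and $\nu^-(K_j)\in q_j^{-\Z_+}$ for $j\in J$. The lowest weight has multiplicity one, and all weights have the form $\nu^-\bar\beta$ with $\beta\in\sum_{j\in J}\Z_+\alpha_j$. The Weyl group of $J$ acts on weights by $(w\eta)(K_\beta)=\eta(K_{w^{-1}\beta})$ and preserves multiplicities. Put $\nu=w_\circ\nu^-$ and use $w_\circ(\alpha_j)\equiv-\gamma_j$.
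\end{proof}

\subsection{} For a root $\gamma$ of $\mathring{\mathfrak g}$ write $\gamma^\vee=\sum_{i\in\mathring I}\mathbf a_i^\vee(\gamma)\alpha_i^\vee$. If $0\in J$ and $\bpi\in\mathcal D$, set $\pi_0=\prod_{i\in\mathring I}\pi_i^{\mathbf a_i^\vee(\gamma_0)}$.

\begin{defn} Let $\mathcal P_q^+$ be the set of pairs $(\bpi,\omega)$, where $\bpi\in\mathcal D$ and $\omega$ is a weight with $\omega(K_\delta)=1$, such that
$$\omega(K_{\gamma_j})=q_j^{\mu_j}\quad\text{for an integer }\mu_j\ge\deg\pi_{\bar j},\qquad j\in J.$$
\end{defn}

This is the parameter set of \cite[Section 8.3]{BK}. There $\omega$ is recorded by the $\mu_j$ and the non-zero scalars $b_i=\omega(K_i)$, $i\in\mathring I\setminus J$; the equation imposed on the $b_i$ when $0\in J$ says that $\omega(K_{\gamma_0})=q_0^{\mu_0}$.

A non-zero vector has \emph{highest $\ell$-weight} $\Psi=(\Psi_i(u))_{i\in\mathring I}$ if $\phi_i^+(u)$ acts on it by $\Psi_i(u)$ and it is killed, for all $r\ge0$, by the $\chi^+_{i,r}$ and, when $0\in J$, by the root vector $\chi^+_{\gamma_0,r-1}$ of degree $\gamma_0+(r-1)\delta$. The simple module generated by such a vector is denoted $V(\Psi)$ \cite[Section 8.1]{BK}.

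\begin{thm}\label{drinfeld}
For every $\mathring{\mathfrak g}$ and every $J\subsetneq I$, the assignment
$$(\bpi,\omega)\longmapsto V(\Psi),\qquad\Psi_i(u)=\omega(K_i)\,\frac{\pi_i(q_i^{-1}u)}{\pi_i(q_iu)},$$
is a bijection from $\mathcal P_q^+$ to the set of isomorphism classes of simple objects of $\mathcal C_q$. Moreover,
$$V(\Psi)\cong V(\bpi)\otimes L(\nu),\qquad\nu=\omega\bar\lambda^{-1},$$
where $\lambda$ is the highest weight of $V(\bpi)$. Counted with multiplicity, the $\ell$-weights of $V(\Psi)$ are the tuples $(\eta(K_i)\Psi_i'(u))_{i\in\mathring I}$, where $\Psi'$ is an $\ell$-weight of $V(\bpi)$ and $\eta$ is a weight of $L(\nu)$.
\end{thm}

\begin{proof}
A simple object of $\mathcal C_q$ contains a weight vector and hence is a weight module. By Theorem~\ref{simple} we have to decide which of the modules $V\otimes L$ belong to $\mathcal C_q$. Such a module has type 1, with $K_\delta=1$, exactly when $L$ does, that is, when $L=L(\nu)$ as in Lemma~\ref{ss:levi}.

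As a $\B$-module, $V\otimes L(\nu)$ has a filtration with quotients $V\otimes\K_\eta$, where $\eta$ runs through the weights of $L(\nu)$ with multiplicity. The $E_k$, and hence the $\Lambda_i(u)$, act on $V\otimes\K_\eta$ as they do on $V$. So $\phi_i^+(u)$ acts on it by $\eta(K_i)$ times its action on $V$. It follows that $V\otimes L(\nu)$ is an $\ell$-weight module if and only if $V$ is, and that its $\ell$-weights are as stated. Thus the simple objects of $\mathcal C_q$ are the pairwise non-isomorphic modules $V(\bpi)\otimes L(\nu)$.

Put $\omega=\bar\lambda\nu$. For $j\in J$ we have $\lambda(\gamma_j^\vee)=\deg\pi_{\bar j}$, and therefore
$$\omega(K_{\gamma_j})=q_j^{\deg\pi_{\bar j}}\,\nu(K_{\gamma_j}).$$
Hence $(\bpi,\nu)\mapsto(\bpi,\omega)$ is a bijection onto $\mathcal P_q^+$.

Finally, the $\gamma_j$ are positive roots of $\mathring{\mathfrak g}$. By Lemma~\ref{ss:levi}, the weight $\omega$ has multiplicity one in $V(\bpi)\otimes L(\nu)$, and every weight of this module has the form $\omega\bar\beta^{-1}$ with $\beta\in\sum_{i\in\mathring I}\Z_+\alpha_i$. A non-zero vector of weight $\omega$ is consequently killed by the $\chi^+_{i,r}$ and, if $0\in J$, by the $\chi^+_{\gamma_0,r-1}$. It is an eigenvector of $\phi_i^+(u)$, and the eigenvalue can be read off from the top weight space of the subquotient $V(\bpi)\otimes\K_\nu$. This gives $\Psi_i(u)$.
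\end{proof}

In particular $\dim V(\Psi)=\dim V(\bpi)\cdot\dim L(\nu)$. The last factor is given by Weyl's formula for the root system with simple roots $\gamma_j$, $j\in J$, and the highest weight with coordinates $\mu_j-\deg\pi_{\bar j}$.

\begin{example} Let $J=\{0\}$, so that $\gamma_0=\theta$. In every type, including $E_8$ and $G_2$,
$$\dim V(\Psi)=\Big(\mu_0+1-\sum_{i\in\mathring I}\mathbf a_i^\vee(\theta)\deg\pi_i\Big)\dim V(\bpi).$$
\end{example}

\subsection{}\label{ss:identity} We finish by proving the identity conjectured in \cite[Section 8.2]{BK}, which is the case $\gamma=\gamma_0$ of the next proposition. Let $\gamma$ be a long positive root of $\mathring{\mathfrak g}$; in simply-laced types all roots count as long. Let $w$ be a Weyl group element of minimal length such that $w^{-1}(\gamma)$ is simple, say $w(\alpha_i)=\gamma$. Write $\mathbf T_w$ for Lusztig's automorphism, and $\chi^-_{\gamma,1}$ for the root vector of degree $\delta-\gamma$ defined in \cite[Section 5.1]{BK}. We use the following known facts.
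\begin{enumerate}
\item[(a)] We have $\chi^-_{\gamma,1}=\pm\mathbf T_w(\chi^-_{i,1})$ \cite[Proposition 5.4(2)]{BK}.
\item[(b)] Modulo the left ideal generated by the $\chi^+_{i,p}$, $p\ge0$, the element $z_r=E_i^r(\chi^-_{i,1})^rK_i^{-r}$ is congruent to $c_r\Lambda_{i,r}$ for some $c_r\in\K^\times$ \cite[Proposition 3.5]{CP91}.
\item[(c)] Let $\U_q(-)\otimes\U_q(0)\otimes\U_q(+)$ be the triangular decomposition given by the Drinfeld generators. Intersecting each factor with $\B$ gives $\B\cong\B(-)\otimes\B(0)\otimes\B(+)$. Here $\chi^-_{\gamma,1}\in\B(-)$, and $\B(0)$ is generated by the $K_j^{\pm1}$ and the $h_{j,s}$ with $s>0$; see \cite{B94A} and \cite[Section 6.3]{BK}.
\item[(d)] There are integers $e_{j,n}$, almost all zero and independent of $\bpi\in\mathcal D$, such that $\Lambda_i(u)$ acts on the extremal weight space of weight $w^{-1}\lambda$ in $V(\bpi)$ by $\prod_{j\in\mathring I}\prod_{n\in\Z}\pi_j(q^nu)^{e_{j,n}}$ \cite[Section 3 and Proposition 4.1]{C02}.
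\end{enumerate}

\begin{prop} Let $\mathcal I$ be the left ideal of $\U_q$ generated by the $\chi^+_{l,p}$ with $l\in\supp(\gamma)$ and $p\ge0$. There are $n_{j,s}\in\Z_+$ such that, for each $r\ge0$, the element
$$Z_r=\mathbf T_w(E_i)^r(\chi^-_{\gamma,1})^rK_\gamma^{-r}$$
is congruent modulo $\mathcal I$ to a non-zero multiple of the coefficient of $u^r$ in
$$\prod_{j\in\mathring I}\ \prod_{s=1}^{\mathbf a_j^\vee(\gamma)}\Lambda_j(q^{n_{j,s}}u).$$
\end{prop}

\begin{proof}
Let $l\in\supp(\gamma)$. The Drinfeld relations and (c) give
$$[E_l,\B(-)]\subseteq\B\cap\U_q(-)\U_q(0)=\B(-)\B(0),\qquad E_l\B(0)\subseteq\mathcal I.$$
So $\B(-)\B(0)+\mathcal I$ is stable under left multiplication by $E_l$. Since $\mathbf T_w(E_i)$ is a polynomial in these $E_l$, the element $Z_r$ belongs to this space. Taking components of weight zero for $\mathring{\mathfrak g}$, we find $H_r\in\B(0)$ with $Z_r\equiv H_r$ modulo $\mathcal I$.

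Let $v$ be a highest weight vector of $V(\bpi)$. Lusztig's operator on this module, also denoted $\mathbf T_w$, satisfies $\mathbf T_w(xv')=\mathbf T_w(x)\mathbf T_w(v')$. The vector $v'=\mathbf T_w^{-1}v$ has weight $w^{-1}\lambda$. It is killed by all $\chi^+_{i,p}$, because $w^{-1}\lambda+\alpha_i=w^{-1}(\lambda+\gamma)$ is not a weight. By (a) and (b),
$$H_rv=Z_rv=\pm\mathbf T_w(z_rv')=\pm c_r\mathbf T_w(\Lambda_{i,r}v'),$$
with a sign independent of $\bpi$. By (d), $H_r$ therefore acts on $v$ in the same way as $\pm c_r$ times the coefficient of $u^r$ in $\prod_{j,n}\Lambda_j(q^nu)^{e_{j,n}}$.

These two elements of $\B(0)$ are equal. Indeed, their difference is a Laurent polynomial in the $K_j$ and a polynomial in finitely many $\Lambda_{j,s}$. For split polynomials $\pi_j$ of any fixed large degrees, the values of these $\Lambda_{j,s}$ are Zariski dense; and the values $q_j^{\deg\pi_j}$ of the $K_j$ range independently over infinite sets.

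It remains to determine the exponents. The vector $v'$ generates a finite-dimensional highest $\ell$-weight module for the quantum loop algebra of $\mathfrak{sl}_2$ at the node $i$. So the product in (d) is a polynomial of degree $(w^{-1}\lambda)(\alpha_i^\vee)=\lambda(\gamma^\vee)$. Taking $\pi_j=1-u$ and all other polynomials equal to $1$ gives $e_{j,n}\ge0$ and $\sum_ne_{j,n}=\mathbf a_j^\vee(\gamma)$. Replacing $u$ by $q^Nu$ for large $N$ makes all shifts non-negative, and only multiplies the coefficient of $u^r$ by $q^{Nr}$.
\end{proof}

\end{document}
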